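\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}

\title{\scshape On the decycling number of sparse binomial random graphs and of the configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decycling number of a graph is the least number of vertices whose deletion leaves a forest. In a sparse random graph it is also, to first order, the cost of breaking the graph into small components.

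In this paper we prove that, for $1<c\le 2e/3$, the decycling number of $G(n,c/n)$ divided by $n$ converges in probability to
\[
1-e^{-x}\left(1+x+\frac{x^2}{2}+\frac{x^3}{8}\right),\qquad\text{where } x>0 \text{ solves } e^x=c\left(1+\frac x2\right).
\]
To our knowledge, the limit was not known for any $c>1$. We also prove that the formula fails for every $c>2e/3$, so the problem has a second phase transition, exactly at $2e/3$.

More generally, for every supercritical degree distribution with finite mean, we give an explicit lower bound on the decycling number of the configuration model, and a necessary and sufficient condition for this bound to be sharp. Under this condition, the optimum can be approached in polynomial time.
\end{abstract}

\section{Introduction}
How many nodes must be removed from a network before it falls apart? The question arises when one plans a vaccination campaign or tests an infrastructure against attacks, and it is studied under the names of fragmentation~\cite{EF}, optimal percolation~\cite{MM} and network dismantling~\cite{BDSZ,JT}. Forests are cheap to cut into small pieces. For a graph with few short cycles, essentially the whole cost therefore lies in destroying the cycles, which is one of Karp's original NP-complete problems~\cite{Karp}. For sparse random graphs there are many heuristics and numerical predictions for this cost, but very few exact results. We begin with the definitions and our theorems, and review the literature afterwards.

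A \textit{decycling set}, or \textit{feedback vertex set}, of a graph $G$ is a set of vertices meeting every cycle. The \textit{decycling number} $\nabla(G)$ is the smallest size of such a set. Thus a largest induced forest in a graph $G$ on $n$ vertices has $n-\nabla(G)$ vertices. We write $G(n,p)$ for the binomial random graph, and \textit{a.a.s.}\ (asymptotically almost surely) means with probability tending to $1$ as $n\to\infty$. For $c>1$, let $x=x(c)$ be the unique positive solution of $e^x=c(1+x/2)$, and set
\begin{equation}\label{eq:formula}
\theta_0(c)=1-e^{-x}\left(1+x+\frac{x^2}{2}+\frac{x^3}{8}\right).
\end{equation}
Our first theorem determines the decycling number on an interval of supercritical densities.

\begin{theorem}\label{thm:ER}
If $1<c\le 2e/3$, then $\nabla(G(n,c/n))/n$ converges in probability to $\theta_0(c)$.
\end{theorem}

The second theorem shows that the endpoint $2e/3\approx1.8122$ is best possible.

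\begin{theorem}\label{thm:ERbeyond}
If $c>2e/3$, then $\nabla(G(n,c/n))/n$ converges in probability to a constant strictly larger than $\theta_0(c)$.
\end{theorem}

Since $\theta_0$ is analytic on $(1,\infty)$, the limit is not an analytic function of $c$ at $2e/3$.

Both theorems are instances of a dichotomy for arbitrary degrees. Let $D$ be a random variable with values in $\{0,1,2,\dots\}$ and mean $d\in(0,\infty)$. For each $n$, fix a degree sequence $(d_v)_{v\in[n]}$ with even sum $S$. We assume that $S/n\to d$ and that, for every $k$, the proportion of vertices of degree $k$ tends to $\Pp(D=k)$. Let $G_n$ be the configuration model with these degrees. Define $D^*$ by
\[
\Pp(D^*=k)=\frac{(k+1)\Pp(D=k+1)}{d},
\]
and assume throughout that $D$ is \textit{supercritical}, that is, $1<\E D^*\le\infty$. Then the equation
\begin{equation}\label{eq:q}
q=\Pp\big(\Bin(D^*,q)\in\{1,2\}\big)
\end{equation}
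has exactly one solution $q\in(0,1]$, see Observation~\ref{ob:q}. Let $J$ have distribution $\Bin(D,q)$, and put
\[
\theta_0(D)=\Pp(J\ge4)+\frac14\,\Pp(J=3).
\]

\begin{theorem}\label{thm:general}
The ratio $\nabla(G_n)/n$ converges in probability to a constant $\theta(D)$, and the following holds.
\begin{enumerate}
\item\label{pt:1} If $4\Pp(J=4)\le\Pp(J=3)$, then $\theta(D)=\theta_0(D)$. Moreover, for every $\varepsilon>0$, a randomized polynomial-time algorithm a.a.s.\ finds a decycling set of $G_n$ of size at most $(\theta_0(D)+\varepsilon)n$.
\item\label{pt:2} If $4\Pp(J=4)>\Pp(J=3)$, then $\theta(D)>\theta_0(D)$.
\end{enumerate}
\end{theorem}

We call $D$ \textit{stable} if it satisfies the condition in point~\ref{pt:1}.

\begin{remark}
Let $k=k(n)\to\infty$ with $k=o(n)$. Janson and Thomason~\cite[Theorem 1 and the discussion after it]{JT} showed that the least number of vertex deletions that leave $G(n,c/n)$ with no component of more than $k$ vertices is a.a.s.\ $\nabla(G(n,c/n))+o(n)$. The same holds for the least number of vertex deletions that make it planar. Theorems~\ref{thm:ER} and~\ref{thm:ERbeyond} therefore apply to both quantities.
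\end{remark}

\begin{remark}
By solving cavity equations numerically and extrapolating, Braunstein, Dall'Asta, Semerjian and Zdeborov\'a~\cite{BDSZ} estimated the limit as $0.0125$ for $c=1.5$ and as $0.0912$ for $c=2.5$. Their algorithm reached $0.0135$ and $0.0936$ in simulations. Our results show that both estimates are slightly too low: the limit equals $0.01331\ldots$ for $c=1.5$, and it exceeds $0.0917$ for $c=2.5$.
\end{remark}

\noindent\textbf{Related work.}
The model for our results is the independence number of $G(n,c/n)$, whose limiting density is explicit for $c\le e$ by the leaf-removal analysis of Karp and Sipser~\cite{KS}. Janson and Thomason~\cite{JT} singled out this case as an exception, and noted that for the largest induced forest not even the existence of a limit was known. Existence questions of this kind became tractable with the work of Bayati, Gamarnik and Tetali~\cite{BGT}, and the convergence in Theorem~\ref{thm:general} will follow quickly from a theorem of Salez~\cite{Salez}. These methods do not identify the limit. As $c\to\infty$, the largest induced forest has density $(2+o(1))(\log c)/c$, see~\cite{JT}.

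The closest exact result is due to Bau, Wormald and Zhou~\cite{BWZ}: a random cubic graph a.a.s.\ has decycling number $\lceil n/4+1/2\rceil$. To first order, this is the case $D=3$ of Theorem~\ref{thm:general}, in which $q=1$ and $J=3$. They also gave bounds for larger degrees. For bounded degree distributions, Schmidt, Pfister and Zdeborov\'a~\cite{SPZ} obtained upper bounds by analysing the greedy algorithm of~\cite{ZZZ}. Non-rigorous predictions were made by Zhou~\cite{Zhou}, by Guggiola and Semerjian~\cite{GS}, by Qin, Zeng and Zhou~\cite{QZZ}, and in~\cite{BDSZ}.

\medskip\noindent\textbf{Overview of the proofs.}
Following Zhou~\cite{Zhou}, we replace acyclicity by a local rule under which every vertex may claim one incident edge. We then allow edges to remain unclaimed, each at half the price of a deleted vertex. In a graph with few short cycles this changes the optimum by only $o(n)$. The gain is that the effect of inserting an edge becomes a product of two bits, one for each endvertex.

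The product structure lets us prove the lower bound by the interpolation method of Franz and Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT}. We use the random walk version developed for given degrees by Salez~\cite{Salez} and by Lelarge and Oulamara~\cite{LO}. The resulting bound has the form of the one-step replica symmetry breaking functional of M\'ezard and Parisi~\cite{MP}. Its simplest instance is $\theta_0(D)$, and a small perturbation improves on it when $D$ is not stable.

For the upper bound we let the vertices exchange bits: a vertex sends $1$ along an edge if it receives one or two $1$'s along its other edges. If $D$ is stable, this iteration settles down, by a bivariate uniqueness argument as in Aldous and Bandyopadhyay~\cite{AB}. We delete the vertices that receive at least four $1$'s. What remains is to decycle a subdivided cubic graph optimally, while deleting at least one vertex from each of certain conflicting pairs. A greedy procedure, similar to unit clause propagation for random 2-SAT~\cite{CR}, achieves this in a uniformly random cubic graph if the conflict graph has average degree at most $1/3$. Stability yields precisely this bound. Our cubic graph is not uniformly random, so we transfer the result by a first moment argument in the spirit of Achlioptas and Coja-Oghlan~\cite{AC}.

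\medskip\noindent\textbf{Notation.}
Graphs may have loops and parallel edges, which form cycles of length $1$ and $2$. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $G+uv$ for $G$ with a new edge $uv$ (a loop if $u=v$). The number of vertices on cycles of length at most $K$ is $t_K(G)$. The \textit{$2$-core} of $G$ is its maximal subgraph of minimum degree at least $2$. For a function $u$ on the non-negative integers, $\Delta u(j)=u(j+1)-u(j)$. Two such functions appear throughout:
\[
g(j)=\min\{2,\max\{j-1,0\}\}\qquad\text{and}\qquad \varphi(j)=\Delta g(j)=\mathbf 1_{j\in\{1,2\}}.
\]

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} introduces the relaxed problem and the probabilistic tools. The lower bounds in Theorem~\ref{thm:general} are proved in Section~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}. We deduce Theorems~\ref{thm:ER} and~\ref{thm:ERbeyond} in Section~\ref{sec:ER}, and discuss what remains open in Section~\ref{sec:discussion}.

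\section{Preliminaries}\label{sec:prelim}

\subsection*{Graph theoretic preliminaries}
In a \textit{cover} of a graph $G$, a set $X$ of vertices is \textit{deleted}, and every vertex \textit{claims} at most one incident edge. An edge is \textit{covered} if it is claimed or has an endvertex in $X$. The \textit{cost} of the cover is $2|X|$ plus the number of uncovered edges, and $\Phi(G)$ is the minimum cost of a cover. Clearly $0\le\Phi(G)\le2|G|$, and $\Phi$ is additive over disjoint unions. For a single vertex with $j$ loops, $\Phi$ equals $g(j)$.

\begin{lemma}\label{lem:product}
For a vertex $v$ of $G$, let $\beta_v=\Phi(G+vv)-\Phi(G)$. Then $\beta_v\in\{0,1\}$, and for all vertices $u,v$, distinct or not,
\[
\Phi(G+uv)-\Phi(G)=\beta_u\beta_v.
\]
\end{lemma}
\begin{proof}
A new edge cannot lower $\Phi$, and it may be left uncovered, so $\beta_v\in\{0,1\}$. Consider a cover of $G+uv$. If $u$ is deleted, or claims the new edge, or the new edge is uncovered, we obtain a cover of $G+uu$ of the same cost. Otherwise $v$ is deleted or claims the new edge, and we obtain a cover of $G+vv$ of the same cost. Conversely, a cover of $G+uu$ or of $G+vv$ gives a cover of $G+uv$ of no larger cost. Hence $\Phi(G+uv)-\Phi(G)=\min\{\beta_u,\beta_v\}=\beta_u\beta_v$.
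\end{proof}

\begin{lemma}\label{lem:relax}
Let $G$ have $n$ vertices and let $K\ge2$. Then $\nabla(G)\ge\Phi(G)/2$. Conversely, from a cover of cost $C$ one can construct in polynomial time a decycling set of size at most
\[
\frac C2+t_K(G)+\frac{2n}{K}.
\]
\end{lemma}
\begin{proof}
Delete a decycling set, root the remaining trees, and let each non-root vertex claim the edge to its parent. This shows that $\Phi(G)\le2\nabla(G)$.

Now take a cover with deleted set $X$ and $m$ uncovered edges. Remove $X$ and all vertices on cycles of length at most $K$, and let $H$ be the $2$-core of the rest. Every edge of $H$ is uncovered or claimed by a vertex of $H$, so $e(H)-|H|\le m$. While $H$ has a vertex $v$ of degree at least $3$, add $v$ to the decycling set and replace $H$ by the $2$-core of $H-v$.

Removing $v$ lowers $e(H)-|H|$ by at least $2$. Passing to the $2$-core then raises it by the number of tree components of $H-v$. Each such tree sends at least two edges to $v$, because $H$ has minimum degree at least $2$. It therefore contains at least $K$ vertices. The trees arising in different rounds are disjoint, so there are at most $n/K$ of them in total. As $e(H)-|H|\ge0$ after every round, there are at most $(m+n/K)/2$ rounds. In the end $H$ consists of at most $n/K$ disjoint cycles, and we remove one vertex from each.
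\end{proof}

\subsection*{Probabilistic preliminaries}
We use Azuma's inequality (see~\cite[Chapter 2]{JLR}) in the following form.

\begin{lemma}\label{lem:drift}
Let $\mu\ge0$, and let $(Z_t)_{0\le t\le N}$ be adapted to a filtration $(\mathcal F_t)$. Suppose that $|Z_{t+1}-Z_t|\le C$ always, and that $\E[Z_{t+1}-Z_t\mid\mathcal F_t]\le\mu$ whenever $Z_t>0$. Then, for every $w>0$,
\[
\Pp\Big(\max_t Z_t>\max\{Z_0,C\}+\mu N+w\Big)\le N^2\exp\left(-\frac{w^2}{8C^2N}\right).
\]
\end{lemma}
\begin{proof}
The martingale part of $(Z_t)$ has increments bounded by $2C$. By Azuma's inequality and a union bound, outside an event of the stated probability it increases by at most $w$ on every time interval. A run of positive values of $(Z_t)$ starts at a value of at most $\max\{Z_0,C\}$, and the total drift during the run is at most $\mu N$.
\end{proof}

\subsubsection*{Configuration model}
To construct $G_n$, give $d_v$ \textit{half-edges} to each vertex $v$ and pair the $S$ half-edges uniformly at random. Let $T$ be the Galton--Watson tree in which the number of children is distributed as $D$ at the root and as $D^*$ elsewhere. Then $G_n$ converges locally in probability to $T$, see~\cite[Theorem 4.1]{vdH}. In particular, $t_K(G_n)/n\to0$ in probability for every fixed $K$.

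We use local convergence in the following standard form. Put independent, identically distributed bits on the half-edges. If $f(v)$ depends only on the ball of a fixed radius around $v$, with its bits, and $|f(v)|\le C(1+d_v)$ for a constant $C$, then $\frac1n\sum_v f(v)$ converges in probability to the expectation of $f$ at the root of $T$. Linear growth in $d_v$ is allowed because our assumptions make the degrees uniformly integrable.

\begin{theorem}[\cite{Salez}, Theorem 1]\label{thm:salez}
Let $f$ be a graph parameter that is additive over disjoint unions. Suppose that the increments $f(G+uv)-f(G)$ are uniformly bounded, and that for every graph $G$
\[
\sum_{u,v}\big(f(G+uv)-f(G)\big)z_uz_v\le0\qquad\text{whenever}\qquad\sum_v z_v=0.
\]
Then $f(G_n)/n$ converges almost surely to a constant that depends only on $f$ and the law of $D$.\qed
\end{theorem}

\begin{corollary}\label{cor:limit}
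There is a constant $\theta(D)$ such that $\E\Phi(G_n)/n\to2\theta(D)$, and $\nabla(G_n)/n\to\theta(D)$ in probability.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:product}, Theorem~\ref{thm:salez} applies to $f=-\Phi$. Call $2\theta(D)$ the limit of $\Phi(G_n)/n$. The expectations converge as well, since $0\le\Phi(G_n)/n\le2$. The second claim follows from Lemma~\ref{lem:relax} on letting first $n$ and then $K$ tend to infinity.
\end{proof}

\subsection*{The fixed point and its stability}

\begin{observation}\label{ob:q}
Equation~\eqref{eq:q} has exactly one solution in $(0,1]$.
\end{observation}
\begin{proof}
For $s\in(0,1]$, let $f_k(s)=\Pp(\Bin(k,s)\in\{1,2\})/s$. Then $f_0=0$ and $f_1=1$. For $k\ge2$,
\[
f_k(s)=k(1-s)^{k-1}+\binom k2 s(1-s)^{k-2}
\]
tends to $k$ as $s\to0$, and $f_k'(s)\le-\binom k2(1-s)^{k-2}$. As $\Pp(D^*\ge2)>0$, the continuous function $\E f_{D^*}(s)$ is strictly decreasing. It tends to $\E D^*>1$ as $s\to0$, and it is at most $1$ at $s=1$.
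\end{proof}

Write $\pi_j=\Pp(\Bin(D^*,q)=j)$. From~\eqref{eq:q} and the identity $j\binom kj=k\binom{k-1}{j-1}$ we get, for $j\ge1$,
\begin{equation}\label{eq:identities}
q=\pi_1+\pi_2,\qquad j\,\Pp(J=j)=dq\,\pi_{j-1},\qquad \sum_{k\ge1}\Pp(D^*=k)\,k\,\Pp(\Bin(k-1,q)=j-1)=\frac{j\pi_j}{q}.
\end{equation}
In particular,
\begin{equation}\label{eq:stable}
D\text{ is stable}\iff3\pi_3\le\pi_2.
\end{equation}
If $q=1$, then $D^*\in\{1,2\}$ almost surely, so $\pi_3=0$ and $D$ is stable. Whether $q=1$ or $q<1$, the inequality $\Pp(D^*\ge2)>0$ gives $\pi_2>0$. Also, \eqref{eq:identities} shows that $dq^2=2\Pp(J=2)+3\Pp(J=3)$, whence
\begin{equation}\label{eq:bethe}
\E g(J)-\frac{dq^2}{2}=2\Pp(J\ge4)+\frac12\Pp(J=3)=2\theta_0(D).
\end{equation}

Let $\kappa=q(1-q)$ and $r(\rho)=q^2+\kappa\rho$ for $\rho\in[0,1]$. Two Bernoulli$(q)$ variables are \textit{$\rho$-correlated} if they are both equal to $1$ with probability $r(\rho)$. For independent $\rho$-correlated pairs $(b_i,b_i')$, put
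\[
N_k(u,\rho)=\E\big[u(b_1+\dots+b_k)\,u(b_1'+\dots+b_k')\big]\qquad\text{and}\qquad L(\rho)=\E N_{D^*}(\varphi,\rho).
\]
In the law of one pair, the probabilities of $(0,0)$ and $(1,1)$ have derivative $\kappa$ with respect to $\rho$, and the other two have derivative $-\kappa$. The product rule thus gives
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial\rho}N_k(u,\rho)=\kappa k\,N_{k-1}(\Delta u,\rho).
\end{equation}

\begin{lemma}\label{lem:L}
Suppose that $q<1$. If $D$ is stable, then $r(\rho)<L(\rho)\le r(1)$ for all $\rho\in[0,1)$. If $D$ is not stable, then there is $\rho\in(0,1)$ such that $L<r$ on $[\rho,1)$. In both cases $L$ is continuous and $L(1)=r(1)$.
\end{lemma}
\begin{proof}
For every $u$, the number $N_k(u,0)$ is a square. Iterating~\eqref{eq:derivative}, we see that $N_k(u,\cdot)$ is a polynomial with non-negative coefficients. Hence $L$ is a power series with non-negative coefficients, and $L(1)=q=r(1)$ by~\eqref{eq:q}. As $(\Delta\varphi)^2$ is the indicator of $\{0,2\}$, equations~\eqref{eq:derivative} and~\eqref{eq:identities} and monotone convergence give
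\[
L'(1)=\kappa\,\frac{\pi_1+3\pi_3}{\pi_1+\pi_2}.
\]
By~\eqref{eq:stable}, this exceeds $r'=\kappa$ if and only if $D$ is not stable, which settles the unstable case.

For $k\ge2$, the second derivative of $N_k(\varphi,\cdot)$ at $1$ is positive, because $\Delta^2\varphi(0)=-1$ and $q<1$. So $L$ is strictly convex. If $D$ is stable and $\rho<1$, then $L(\rho)>L(1)-L'(1)(1-\rho)\ge r(\rho)$.
\end{proof}

\section{Lower bound for general degree sequences}\label{sec:lower}
In this section we show that $\theta(D)\ge\theta_0(D)$, with strict inequality if $D$ is not stable.

Let $\eta,\eta_1,\eta_2,\dots$ be independent, identically distributed random variables with values in $[0,1]$. Given these, let $b_1,b_2,\dots$ be independent bits with means $\eta_1,\eta_2,\dots$. We write $\E_b$ and $\Var_b$ for the expectation and variance over the bits, with all other randomness fixed. For $y>0$ and a bounded random variable $Z$, set
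\[
\Gamma_y(Z)=-\frac1y\,\E\log\E_b\,e^{-yZ}.
\]

\begin{lemma}\label{lem:interpolation}
For every law of $\eta$ and every $y>0$,
\[
2\theta(D)\ge\sum_{k\ge0}\Pp(D=k)\,\Gamma_y\big(g(b_1+\dots+b_k)\big)-\frac d2\,\Gamma_y(b_1b_2).
\]
\end{lemma}
\begin{proof}
For $t,s\ge0$ with $2t+s\le S$, define a random graph $G_{t,s}$ on $[n]$ as follows. Choose uniformly at random $t$ disjoint pairs of half-edges and $s$ further distinct half-edges $h_1,\dots,h_s$. Turn each pair into an edge, and put a loop at the vertex of $h_i$ whenever $b_i=1$. Call the remaining $\ell=S-2t-s$ half-edges \textit{free}. Let $F(t,s)=\Gamma_y(\Phi(G_{t,s}))$. Then $0\le F\le2n$, and $F$ changes by at most $1$ when $t$ or $s$ changes by $1$. Moreover,
\begin{equation}\label{eq:ends}
F(S/2,0)=\E\Phi(G_n)\qquad\text{and}\qquad F(0,S)=\sum_{v\in[n]}\Gamma_y\big(g(b_1+\dots+b_{d_v})\big).
\end{equation}
Put $A=\Gamma_y(b_1b_2)\ge0$. We claim that, if $\ell\ge2$,
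\begin{equation}\label{eq:step}
F(t,s+1)\le\frac12\Big(F(t,s)+F(t+1,s)+A+\frac1\ell\Big).
\end{equation}

Fix the chosen half-edges and $\eta_1,\dots,\eta_s$. Let $\langle\cdot\rangle$ denote the average over $b=(b_1,\dots,b_s)$ when its law is reweighted proportionally to $e^{-y\Phi(G_{t,s})}$. We use the same notation for independent samples $b^1,b^2,\dots$ from this law. For a free half-edge $h$ at a vertex $v$, let $\beta_h=\beta_h(b)$ be the bit $\beta_v$ of Lemma~\ref{lem:product} in $G_{t,s}$. Set
\[
\lambda=1-e^{-y},\qquad c_k=\frac{\lambda^k}{ky},\qquad m_k=\E\eta^k,\qquad Q_k=\frac1\ell\sum_{h\text{ free}}\ \prod_{i=1}^k\beta_h(b^i).
\]
By Lemma~\ref{lem:product}, pairing two free half-edges $h,h'$ increases $-\frac1y\log\E_be^{-y\Phi}$ by
\[
-\frac1y\log\big(1-\lambda\langle\beta_h\beta_{h'}\rangle\big)=\sum_{k\ge1}c_k\langle\beta_h\beta_{h'}\rangle^k\in[0,1].
\]
The mean of this expression over all $\ell^2$ ordered pairs is $\sum_kc_k\langle Q_k^2\rangle$. Excluding the pairs with $h=h'$ lowers the mean by at most $1/\ell$. Similarly, taking $h_{s+1}=h$ gives the increase $-\frac1y\log(1-\lambda\eta_{s+1}\langle\beta_h\rangle)$, whose mean over $h$ and $\eta_{s+1}$ is $\sum_kc_km_k\langle Q_k\rangle$. Finally, $A=\sum_kc_km_k^2$. Therefore
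\[
\big(F(t+1,s)-F(t,s)\big)-2\big(F(t,s+1)-F(t,s)\big)+A\ \ge\ \sum_{k\ge1}c_k\,\E\big\langle(Q_k-m_k)^2\big\rangle-\frac1\ell\ \ge\ -\frac1\ell,
\]
which is~\eqref{eq:step}.

Now let $w=\lceil S^{2/3}\rceil$ and $N=S-2w$. Let $t_i$ be the number of heads in the first $i$ tosses of a fair coin. Let $\tau$ be the first $i\le N$ with $|2t_i-i|\ge w$, or $N$ if there is none. For $i<\tau$, the pair $(t,s)=(t_i,N-i-1)$ leaves more than $w$ half-edges free. By~\eqref{eq:step}, the process
\[
F(t_i,N-i)+\frac i2\Big(A+\frac1w\Big),
\]
stopped at $\tau$, is a submartingale. Hence $F(0,N)\le\E F(t_\tau,N-\tau)+AS/2+o(n)$. By Kolmogorov's maximal inequality, with probability at least $1-N/w^2=1-o(1)$ we have $\tau=N$ and $t_N=S/2-O(w)$. Consequently
\[
F(0,S)\le F(S/2,0)+\frac{AS}{2}+o(n).
\]
We divide by $n$ and apply~\eqref{eq:ends} and Corollary~\ref{cor:limit}.
\end{proof}

\begin{corollary}\label{cor:RS}
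We always have $\theta(D)\ge\theta_0(D)$.
\end{corollary}
\begin{proof}
Let $\eta$ be Bernoulli$(q)$. Then $b_i=\eta_i$, so $\Gamma_y$ is the ordinary expectation. By~\eqref{eq:bethe}, the bound of Lemma~\ref{lem:interpolation} equals $2\theta_0(D)$.
\end{proof}

\begin{proof}[Proof of point~\ref{pt:2} of Theorem~\ref{thm:general}]
As $D$ is not stable, we have $q<1$. Take $\rho$ from Lemma~\ref{lem:L}. With probability $\rho$, let $\eta$ be a Bernoulli$(q)$ variable, and otherwise let $\eta=q$. Then $\E\eta=q$ and $\E\eta^2=r(\rho)$, so two conditionally independent bits with mean $\eta$ are $\rho$-correlated. By~\eqref{eq:derivative} and $\Delta g=\varphi$,
\begin{align*}
\sum_{k}\Pp(D=k)\,\E\,\Var_b\,g(b_1+\dots+b_k)&=\sum_k\Pp(D=k)\big(N_k(g,1)-N_k(g,\rho)\big)=\kappa d\int_\rho^1L(s)\,\mathrm ds,\\
\E\,\Var_b(b_1b_2)&=r(1)^2-r(\rho)^2=2\kappa\int_\rho^1r(s)\,\mathrm ds.
\end{align*}
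As $y\to0$, we have $\Gamma_y(Z)=\E Z-\frac y2\E\,\Var_bZ+O(y^2)$, uniformly over all $Z$ with values in $[0,2]$. Lemma~\ref{lem:interpolation} and~\eqref{eq:bethe} thus yield
\[
2\theta(D)\ge2\theta_0(D)+\frac{y\kappa d}{2}\int_\rho^1\big(r(s)-L(s)\big)\,\mathrm ds-O(y^2).
\]
The integral is positive, so the right-hand side exceeds $2\theta_0(D)$ for small $y>0$.
\end{proof}

\section{Upper bound in the stable case}\label{sec:upper}
Throughout this section $D$ is stable. We construct a cover of $G_n$ whose cost is close to $2\theta_0(D)n$.

\subsection{Labelling the half-edges}
A \textit{labelling} $\sigma$ assigns a bit to every half-edge. We think of $\sigma(h)$ as the bit that the vertex of $h$ receives through $h$. The \textit{type} $J_v$ of a vertex $v$ is the sum of the labels of its half-edges. For a half-edge $h$ at $v$, the bit sent through $h$ is
\[
\hat\sigma(h)=\varphi\big(J_v-\sigma(h)\big),
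\]
and the \textit{class} of $h$ is the two-letter word $\sigma(h)\hat\sigma(h)$. The classes are as follows.
\[
\begin{array}{l|ccccc}
\text{type of the vertex}&0&1&2&3&\ge4\\\hline
\text{half-edge with label }1&-&10&11&11&10\\
\text{half-edge with label }0&00&01&01&00&00
\end{array}
\]
An edge $hh'$ is \textit{consistent} if $\sigma(h)=\hat\sigma(h')$ and $\sigma(h')=\hat\sigma(h)$. In other words, it joins class $11$ to class $11$, class $00$ to class $00$, or class $10$ to class $01$.

Write $q_1=q$ and $q_0=1-q$. A labelling is \textit{$\delta$-good} if each class $ij$ contains between $(q_iq_j-\delta)S$ and $(q_iq_j+\delta)S$ half-edges, and at most $\delta n$ edges of $G_n$ are inconsistent.

To find such a labelling, let $\sigma_0$ consist of independent Bernoulli$(q)$ bits, and define
\[
\sigma_{R+1}(h)=\hat\sigma_R(h'),\qquad\text{where $h'$ is the half-edge paired with $h$.}
\]
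The same iteration can be run on $T$.

\begin{observation}\label{ob:independent}
Fix $R$ and a path in $T$ starting at the root, possibly of length $0$. Given the degrees of its vertices, the labels $\sigma_R(h)$ of the half-edges $h$ that are attached to these vertices but do not lie on the path are independent Bernoulli$(q)$ variables.
\end{observation}
\begin{proof}
Each such $h$ leads to a child $w$ outside the path. The case $R=0$ is clear. For $R\ge1$, the label $\sigma_R(h)$ is obtained by applying $\varphi$ to the sum of $\sigma_{R-1}$ over the half-edges leading from $w$ to its children. By induction, it depends only on the subtree of $w$ with its initial bits, and by~\eqref{eq:q} it is Bernoulli$(q)$. These subtrees are independent.
\end{proof}

\begin{lemma}\label{lem:good}
For every $\delta>0$ there is $R$ such that $\sigma_R$ is a.a.s.\ $\delta$-good.
\end{lemma}
\begin{proof}
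By Observation~\ref{ob:independent} and~\eqref{eq:q}, the root of $T$ has on average $dq_iq_j$ half-edges of class $ij$. By local convergence, the condition on the class sizes holds a.a.s.\ for every $R$.

Every inconsistent edge contains a half-edge $h$ with $\sigma_R(h)\ne\sigma_{R+1}(h)$. Let $p_R$ be the probability of this event for a half-edge at the root of $T$. By local convergence, it is enough to show that $p_R\to0$. If $q=1$, then $p_R=0$, so assume that $q<1$.

The bits $\sigma_0(h)$ and $\sigma_1(h)$ are independent. For $R\ge1$, the pair $(\sigma_R(h),\sigma_{R+1}(h))$ is obtained by summing $D^*$ independent copies of $(\sigma_{R-1}(h),\sigma_R(h))$ and applying $\varphi$ to both coordinates. It is therefore $\rho_R$-correlated, where $\rho_0=0$ and $r(\rho_R)=L(\rho_{R-1})$. By Lemma~\ref{lem:L}, the sequence $(\rho_R)$ stays in $[0,1]$ and is non-decreasing. Its limit solves $L=r$, so it equals $1$. Thus $p_R=2\kappa(1-\rho_R)\to0$.
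\end{proof}

The labelling $\sigma_R$ depends on the graph. The next lemma will let us remove this dependence by a union bound.

\begin{lemma}\label{lem:count}
For every $\gamma>0$ and every sufficiently small $\delta>0$, the expected number of $\delta$-good labellings of $G_n$ is at most $e^{\gamma n/2}$ for all large $n$.
\end{lemma}
\begin{proof}
Let $\mathcal H=-q_0\log q_0-q_1\log q_1$, with $0\log0=0$. We write $o_\delta(1)$ for quantities that tend to $0$ when first $n\to\infty$ and then $\delta\to0$. A $\delta$-good labelling has between $(q-2\delta)S$ and $(q+2\delta)S$ labels equal to $1$. So at most $\exp((\mathcal H+o_\delta(1))S)$ labellings satisfy the condition on the class sizes, which does not involve the pairing. Fix one of them.

The set $I$ of half-edges in inconsistent edges has at most $2\delta n$ elements, so it can be chosen in $\exp(o_\delta(1)S)$ ways. Given $I$, let $s_{ij}$ be the number of half-edges of class $ij$ outside $I$. We may assume that $s_{10}=s_{01}$ and that $|I|$, $s_{00}$ and $s_{11}$ are even. The probability that $I$ is paired within itself and all other edges are consistent is
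\[
\frac{(|I|-1)!!\,(s_{00}-1)!!\,(s_{11}-1)!!\,s_{10}!}{(S-1)!!}
=\exp\Bigg(\frac{|I|}{2}\log\frac{|I|}{S}+\sum_{i,j\in\{0,1\}}\frac{s_{ij}}{2}\log\frac{s_{ij}}{S}+O(\log n)\Bigg),
\]
by Stirling's formula. As $s_{ij}/S=q_iq_j+o_\delta(1)$, this equals $\exp(-(\mathcal H+o_\delta(1))S)$. The product of the three factors is $\exp(o_\delta(1)S)$.
\end{proof}

\subsection{Chains and conflicts}
Fix an integer $K\ge2$ and a labelling. A \textit{chain} is a path with at least one and at most $K$ edges such that
\begin{itemize}
\item its two endvertices have type $3$ and its inner vertices have type $0$,
\item all its half-edges have label $0$, and hence class $00$, and
\item all its vertices have degree at most $K$ in $G_n$.
\end{itemize}
A vertex is \textit{exceptional} if it has degree larger than $K$, or lies on a cycle of length at most $K$, or is the first vertex of a path consisting of $K$ vertices of type $0$.

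\begin{lemma}\label{lem:chains}
For every $\varepsilon>0$ there is $K$ such that, for every fixed $R$, the labelling $\sigma_R$ a.a.s.\ has the following properties.
\begin{enumerate}
\item There are $\Pp(J=3)n+o(n)$ vertices of type $3$, and $\Pp(J\ge4)n+o(n)$ of type at least $4$.
\item There are at most $\frac16\Pp(J=3)n+o(n)$ chains.
\item There are at most $\varepsilon n$ exceptional vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
We use local convergence and Observation~\ref{ob:independent}. The type of the root of $T$ is distributed as $J$, which gives the first point.

Next, we count the chains with $k$ edges that start at the root. In such a chain, the labels off the path sum to $3$ at both endvertices and vanish at the inner vertices. Including the choice of the next edge, the root contributes the factor
\[
\sum_{j\ge1}\Pp(D=j)\,j\,\Pp(\Bin(j-1,q)=3)=d\pi_3
\]
to the expected count. By~\eqref{eq:identities}, each inner vertex contributes
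\[
\alpha:=\sum_{j\ge1}\Pp(D^*=j)\,j\,\Pp(\Bin(j-1,q)=0)=\frac{\pi_1}{q}=1-\frac{\pi_2}{q}<1.
\]
The last vertex contributes $\pi_3$. By~\eqref{eq:stable} and~\eqref{eq:identities}, the expected number of chains starting at the root is therefore at most
\[
\sum_{k\ge1}d\pi_3^2\,\alpha^{k-1}=\frac{dq\,\pi_3^2}{\pi_2}\le\frac{dq\,\pi_2}{9}=\frac{\Pp(J=3)}{3}.
\]
Every chain has two endvertices, so the second point follows.

In the same way, the expected number of paths from the root consisting of $K$ vertices of type $0$ is at most $d\alpha^{K-2}$. For the third point it suffices to choose $K$ with $\Pp(D>K)+d\alpha^{K-2}<\varepsilon$.
\end{proof}

Given a labelling, let $M$ be the graph formed by the edges of $G_n$ whose two half-edges have class $11$. Its vertices have type $2$ or $3$, and its maximum degree is at most $3$. Let $U$ be the set of its vertices of degree $3$, all of which have type $3$. The \textit{conflict graph} $H$ is the simple graph on $U$ in which two vertices are adjacent if they are the endvertices of a chain. Its maximum degree is at most $K^{K+1}$.

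We need a cheap cover of $M$ that deletes an endvertex of every edge of $H$. The next lemma provides one when $M$ is uniformly random.

\begin{lemma}\label{lem:main}
For all $\varepsilon\in(0,1)$ and $B\ge1$ there are $\gamma>0$ and a deterministic polynomial-time procedure such that the following holds for large $n$. Take at most $n$ vertices, each with at most three half-edges, the total number of half-edges being even. Suppose that at most $\varepsilon^3n$ vertices have exactly one half-edge, and let $U$ be the set of vertices with three. Let $H$ be a fixed simple graph on $U$ with maximum degree at most $B$ and
\begin{equation}\label{eq:sparse}
6e(H)\le|U|+\varepsilon^3n.
\end{equation}
Let $M$ be obtained by pairing the half-edges uniformly at random. Then, with probability at least $1-e^{-\gamma n}$, the procedure finds a cover of $M$ of cost at most $|U|/2+20\varepsilon n$ whose deleted set meets every edge of $H$.
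\end{lemma}

We postpone its proof to Subsection~\ref{sub:greedy}, and first finish the proof of the theorem.

\begin{proof}[Proof of point~\ref{pt:1} of Theorem~\ref{thm:general}, given Lemma~\ref{lem:main}]
Fix $\varepsilon\in(0,1)$. Take $K$ from Lemma~\ref{lem:chains}, then $\gamma$ from Lemma~\ref{lem:main} with $B=K^{K+1}$, then $\delta\le\varepsilon^3/4$ from Lemma~\ref{lem:count}, and finally $R$ from Lemma~\ref{lem:good}.

Call a labelling \textit{suitable} if it is $\delta$-good and its conflict graph satisfies~\eqref{eq:sparse}. Every vertex of degree $1$ in $M$, and every vertex of type $3$ outside $U$, is incident to an inconsistent edge. For a $\delta$-good labelling there are thus at most $2\delta n\le\varepsilon^3n/2$ such vertices. By Lemmas~\ref{lem:good} and~\ref{lem:chains}, it follows that $\sigma_R$ is a.a.s.\ suitable.

Now fix a deterministic labelling $\sigma$, and reveal all edges of $G_n$ outside $M$. This determines $U$, the graph $H$, and whether $\sigma$ is suitable. The remaining half-edges all have class $11$, so each of their pairings is compatible with what was revealed, and $M$ is a uniformly random one. By Lemma~\ref{lem:main},
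\[
\Pp(\sigma\text{ is suitable and the procedure fails for }\sigma)\le e^{-\gamma n}\,\Pp(\sigma\text{ is $\delta$-good}).
\]
By Lemma~\ref{lem:count}, the sum over all $\sigma$ is at most $e^{-\gamma n/2}$. So a.a.s.\ the procedure succeeds for all suitable labellings at once, and in particular for $\sigma_R$.

We extend the resulting cover of $M$ to $G_n$. In addition to the vertices already deleted, delete all vertices of type at least $4$, all exceptional vertices, and all endvertices of inconsistent edges. An edge outside $M$ with no deleted endvertex is consistent, so there are two cases.
\begin{itemize}
\item It joins class $10$ to class $01$. The half-edge of class $10$ is then the only half-edge with label $1$ at a vertex of type $1$, and this vertex claims the edge.
\item Both its half-edges have class $00$. Let $Z$ be the graph formed by these edges. Its vertices have degree at most $K$ in $G_n$, and each of them has type $0$ or belongs to $U$. Its paths of vertices of type $0$ have at most $K-1$ vertices.

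Suppose that a component of $Z$ contains two vertices of $U$. A shortest path in $Z$ between two such vertices is then a chain, which is impossible because every edge of $H$ has a deleted endvertex. Hence each component contains at most one vertex of $U$. A cycle in $Z$ would therefore have length at most $K$, and its vertices would be exceptional. So $Z$ is a forest. Root each tree at its vertex of $U$ if it has one, and arbitrarily otherwise. Every other vertex has type $0$ and claims the edge to its parent.
\end{itemize}
The cover of $M$ uses only vertices of types $2$ and $3$, so no vertex claims two edges, and all uncovered edges lie in $M$. By Lemma~\ref{lem:chains}, the cost is a.a.s.\ at most
\[
\frac{|U|}{2}+20\varepsilon n+2\Pp(J\ge4)n+2(\varepsilon+2\delta)n+o(n)\le\big(2\theta_0(D)+24\varepsilon\big)n.
\]
Lemma~\ref{lem:relax}, applied with a sufficiently large cycle length, a.a.s.\ turns this cover into a decycling set of size at most $(\theta_0(D)+13\varepsilon)n$. For fixed $\varepsilon$, every step takes polynomial time. As $\varepsilon$ is arbitrary, $\theta(D)\le\theta_0(D)$, and Corollary~\ref{cor:RS} gives equality.
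\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}: the greedy procedure}\label{sub:greedy}
We expose the pairing gradually. A \textit{stub} is an unexposed half-edge whose edge is already covered, because its vertex has been deleted or has claimed that edge. Apart from stubs, the unexposed half-edges belong to \textit{active} vertices, which have three of them, and to \textit{passive} vertices, which have two. Active and passive vertices are not deleted and have claimed nothing. Initially the vertices of $U$ are active, those of degree $2$ are passive, and each vertex of degree $1$ claims its edge, which creates a stub. Deleting an active vertex creates three stubs.

We stop as soon as fewer than $\varepsilon n$ vertices are active, or there is neither a stub nor an edge of $H$ between two active vertices. Until then we repeat the following step, making all choices according to a fixed order.
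\begin{itemize}
\item If there is no stub, delete an active vertex that has an active neighbour in $H$.
\item Otherwise, take a stub and expose its partner. If the partner belongs to a passive vertex, this vertex claims the edge of its other unexposed half-edge, which becomes a stub. We continue with the new stub, within the same step, until one of two things happens:
\begin{itemize}
\item a \textit{collision}, where the partner is another stub;
\item a \textit{hit}, where the partner belongs to an active vertex $u$. In this case $u$ becomes passive, and we delete all active neighbours of $u$ in $H$.
\end{itemize}
\end{itemize}
Each step deletes a vertex or exposes an edge, so there are at most $3n$ steps. Every exposed edge is covered. Between two steps, let $a$ be the number of active vertices, $s$ the number of stubs, $z$ the number of collisions so far, and $X$ the set of deleted vertices.

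\begin{observation}\label{ob:cost}
When the procedure stops, it can be completed to a cover of $M$ whose deleted set meets every edge of $H$ and whose cost is at most $|U|/2+z+s/2+2\varepsilon n$.
\end{observation}
\begin{proof}
If $a<\varepsilon n$, delete all remaining active vertices. The edges not yet covered then form paths and cycles of passive vertices, which can claim all of them. Otherwise there is no stub, and the unexposed edges form a graph with degrees $2$ and $3$ on the passive and active vertices. Each of its components has a connected spanning subgraph with exactly one cycle, so its vertices can claim distinct edges. This leaves $a/2$ edges uncovered. In both cases the cost is at most $2|X|+a/2+2\varepsilon n$, where $X$ and $a$ refer to the stopping time.

Let $k$ be the number of hits and $s_0$ the initial number of stubs. Then
\[
a=|U|-|X|-k\qquad\text{and}\qquad s=s_0+3|X|-k-2z.
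\]
Eliminating $k$ gives $2|X|+a/2=(|U|-s_0+s)/2+z$, which proves the bound on the cost.

Suppose that neither endvertex of some edge of $H$ is deleted. They cannot both be active at the end, by the stopping rule and the final deletion. So one of them was hit while the other was active, and the latter was deleted at that moment, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
It remains to bound $s$ and $z$. In a step that starts with $s\ge1$ stubs, the last partner exposed is, by symmetry, uniformly distributed over the $s-1$ other stubs and the $3a$ half-edges of active vertices. Hence a collision has probability at most $s/(3a)$, and in a hit the vertex $u$ is a uniformly chosen active vertex. Let $m$ be the number of edges of $H$ between active vertices, and let $\deg(u)$ be the number of active neighbours of $u$ in $H$. Given a hit, $\deg(u)$ has mean $2m/a$.

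We apply Lemma~\ref{lem:drift} three times with $N=3n$. We keep each process constant once the procedure has stopped or one of the earlier bounds has failed. All increments are bounded in terms of $B$, so each application fails with exponentially small probability, at a rate depending only on $\varepsilon$ and $B$.
\begin{enumerate}
\item Let $Y=6m-a$. Initially $Y\le\varepsilon^3n$, by~\eqref{eq:sparse}. A collision leaves $Y$ unchanged, and a step without stubs lowers it by at least $5$. A hit lowers $m$ by at least $\deg(u)$ and $a$ by exactly $1+\deg(u)$, so the increment of $Y$ is at most $1-5\deg(u)$. If $Y>0$, then $2m/a>1/3$, and this bound has negative mean. With $\mu=0$ and $w=\varepsilon^3n$, we get $Y\le2\varepsilon^3n$ throughout.
\item Initially $s\le\varepsilon^3n$. A collision lowers $s$, and a hit changes it by $3\deg(u)-1$, which has mean
\[
\frac{6m}{a}-1=\frac Ya\le\frac{2\varepsilon^3n}{\varepsilon n}=2\varepsilon^2.
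\]
With $\mu=2\varepsilon^2$ and $w=\varepsilon^2n$, we get $s\le8\varepsilon^2n$ throughout.
\item Each step is then a collision with probability at most $s/(3a)\le3\varepsilon$. With $\mu=3\varepsilon$ and $w=\varepsilon n$, we get $z\le11\varepsilon n$.
\end{enumerate}
By Observation~\ref{ob:cost}, the cost is at most $|U|/2+(11\varepsilon+4\varepsilon^2+2\varepsilon)n\le|U|/2+20\varepsilon n$.
\end{proof}

\section{The binomial random graph}\label{sec:ER}
If $\sum_vd_v^2=O(n)$, then the probability that $G_n$ is simple is bounded away from $0$, see Janson~\cite{Janson}. Conditionally on this event, $G_n$ is a uniformly chosen simple graph with the given degrees. Theorem~\ref{thm:general} therefore holds for such graphs as well.

\begin{proof}[Proof of Theorems~\ref{thm:ER} and~\ref{thm:ERbeyond}]
Given its degree sequence, $G(n,c/n)$ is a uniformly chosen simple graph with these degrees. Its empirical degree distribution converges in probability, together with the first two moments, to the Poisson distribution with mean $c$. Passing to subsequences along which this convergence is almost sure, we may apply Theorem~\ref{thm:general} with $D$ Poisson of mean $c$.

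Here $D^*$ has the same law as $D$, so both $J$ and $\Bin(D^*,q)$ are Poisson with mean $x=cq$. Equation~\eqref{eq:q} becomes $x/c=e^{-x}(x+x^2/2)$, that is, $c=e^x/(1+x/2)$. The right-hand side increases strictly from $1$ to infinity on $x\ge0$, and equals $2e/3$ at $x=1$. Since $4\Pp(J=4)=x\,\Pp(J=3)$, the distribution is stable if and only if $c\le2e/3$. Finally,
\[
\theta_0(D)=1-e^{-x}\left(1+x+\frac{x^2}{2}+\frac{x^3}{6}\right)+e^{-x}\,\frac{x^3}{24},
\]
which is~\eqref{eq:formula}.
\end{proof}

\section{Discussion}\label{sec:discussion}
We determined the asymptotic decycling number for every stable degree distribution, and proved that the same formula is false for every other supercritical one. For $G(n,c/n)$ it holds up to $c=2e/3$, where the largest induced forest has density $21/(8e)$. We do not determine the limit for $c>2e/3$. There, Lemma~\ref{lem:interpolation} gives lower bounds, but we do not know whether the best of them is sharp, nor the order of the singularity at $2e/3$.

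Random regular graphs of degree at least $4$ fall under point~\ref{pt:2} of Theorem~\ref{thm:general}: for them $q<1$ and $L(0)=r(0)$, so Lemma~\ref{lem:L} rules out stability. A further question is whether the largest induced \emph{tree} of $G(n,c/n)$ also has an explicit density for $c$ close to $1$. Deleting a vertex then forfeits the trees attached to it, so one bit per half-edge is unlikely to be enough.

\end{document}
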